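# Necessary and sufficient conditions for Gaussian deconvolution on $\mathbb R^d$ and $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $u-J*u=f$ in dimensions $d\ge3$, for a critical kernel $J$ that may change sign. Theorems of Hara, Liu–Slade and Liu give sufficient conditions for $u$ to be asymptotic to the Newtonian kernel. We give exact criteria. Under a second moment, we find an integral condition that is sufficient for signed kernels, and necessary and sufficient for nonnegative ones. Under an $|x|^2\log|x|$ moment, we find a necessary and sufficient condition for bounded signed kernels, at every polynomial error rate. The logarithm cannot be dropped. As a consequence we obtain optimal error terms, which confirm an expectation of Liu and Slade in the critical case.

## 1. Introduction

### 1.1 Setting

Let $d\ge3$, and let $\mathbb X$ be $\mathbb R^d$ with Lebesgue measure or $\mathbb Z^d$ with counting measure. Functions on $\mathbb X$ are real, and pointwise bounds on $\mathbb R^d$ are understood up to null sets. We write $\delta$ for the convolution identity, $B(x,r)$ for the open ball, and
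$$\hat h(k)=\int h(x)e^{ik\cdot x}dx,\qquad \langle x\rangle=1+|x|,\qquad h_{>R}(y)=|h(y)|\,1_{|y|>R}.$$
On the lattice, $k$ ranges over $[-\pi,\pi)^d$.

Call $J\in L^1(\mathbb X)$ *admissible* if

- $M:=\int|y|^2|J(y)|\,dy<\infty$, $\int J=1$ and $\int yJ(y)\,dy=0$;
- $\Sigma:=\int yy^{T}J(y)\,dy$ is positive definite;
- $\hat J(k)\ne1$ for $k\ne0$.

No sign or symmetry is assumed. An even $J\in L^1$ with $M<\infty$, $\hat J(0)=1$ and the infrared bound $1-\hat J(k)\ge c(|k|^2\wedge1)$ is admissible.

For $f\in L^1\cap L^\infty$, the equation
$$u-J*u=f \tag{1}$$
has a unique solution in $L^1+L_0^\infty$, where $L_0^\infty$ denotes the bounded functions that vanish at infinity (see §2). We write $G$ for the solution with $f=J$, so that $\delta+G$ is the Green function.

Put $Q(k)=\frac12k\cdot\Sigma k$, $L=-\frac12\nabla\cdot\Sigma\nabla$, $|x|_\Sigma=(x\cdot\Sigma^{-1}x)^{1/2}$ and $\gamma=\Gamma(\frac{d-2}2)/(2\pi^{d/2}\sqrt{\det\Sigma})$. Define
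$$N(x)=\gamma|x|_\Sigma^{2-d},\qquad 
\Lambda(x)=\begin{cases}\frac{\gamma}{d-4}|x|_\Sigma^{4-d}&(d\ne4),\\ -\gamma\log|x|_\Sigma&(d=4),\end{cases}$$
with $N(0)=\Lambda(0)=0$. As distributions on $\mathbb R^d$, $LN=\delta$ and $L\Lambda=N$. The question is when
$$u(x)=\hat f(0)N(x)+o(|x|^{2-d})\qquad(|x|\to\infty), \tag{2}$$
and how small the error is.

### 1.2 Previous results

**Signed kernels on $\mathbb R^d$.** Liu [Li] proved (2) for $f=J*g$. He assumes that $\hat J(0)=1$, that the infrared bound holds, and that each $h\in\{J,g\}$ is even and satisfies
$$\langle x\rangle^2h\in L^1\cap L^2,\qquad |x|^{2+\varepsilon}h\in L^1,\qquad\text{and, if }d>4,\quad |x|^{d-2}h\in L^p\cap L^2, \tag{3}$$
for some $\varepsilon>0$ and $1\le p<d/4$. The theorem was applied to continuum percolation in [DL].

(The statement in [Li] uses the diagonal part of $\Sigma$. Evenness does not force the off-diagonal entries to vanish, as a correlated Gaussian shows, so the full matrix is needed.)

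**Signed kernels on $\mathbb Z^d$.** For lattice-symmetric $J$ and $f$, Hara [Ha] proved (2) under the infrared bound, $M<\infty$, $|J|\lesssim\langle x\rangle^{-d-2}$ and $|f|\lesssim\langle x\rangle^{-d}$.

When $|J|\lesssim\langle x\rangle^{-d-2-\rho}$, the error is $O(|x|^{2-d-s})$ for some $s>0$. Hara proved $s=(\rho\wedge2)/d$ under a moment of order $2+\rho$. He announced $s=\rho\wedge2$, but that proof is unpublished; for $J\ge0$ he credits such a bound to Lawler. Liu and Slade [LS] obtained every $s<(\rho-(d-8)_+/2)\wedge2$, provided $\rho>(d-8)_+/2$. They expected every $s<\rho\wedge2$ to be possible, for all $\rho>0$ and $d>2$.

**Nonnegative kernels.** On the lattice, $G\sim N$ holds under a second moment if $d=3$ [Sp], under $\|J_{>R}\|_1=o(R^{-2}/\log R)$ if $d=4$ [La], and under a moment of order $d-2$ if $d\ge5$ [U]. Chi [Ch, Theorem 2.3] gave a more general sufficient condition for the renewal measure, which also covers infinite variance. For finite variance his condition requires
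$$\lim_{\varepsilon\to0}\limsup_{R\to\infty}R^{d-2}\int_1^{\varepsilon R}r^{3-d}\Big(\sup_{|z|>R}\int_{B(z,r)}J\Big)dr=0. \tag{4}$$
He left open a multivariate analogue of the necessary and sufficient conditions found in dimension one by Caravenna and Doney [CD].

### 1.3 New results

For $\alpha\in\{2,4\}$ and $|x|\ge2$, let
$$W_\alpha h(x)=\int_1^{|x|/2}r^{\alpha-d-1}\Big(\int_{B(x,r)}|h|\Big)dr .$$

**Theorem 1.** *Let $J$ be admissible and $f\in L^1\cap L^\infty$. Consider the conditions*
$$W_4J(x)=o(|x|^{2-d}), \tag{J}$$
$$|f(x)|+W_2f(x)=o(|x|^{2-d}). \tag{F}$$

*(a) Together, (J) and (F) imply (2).*

*(b) If $J,f\ge0$ and $\int f>0$, then (2) holds if and only if (J) and (F) hold.*

Condition (J) is automatic for $d=3$. For $d\ge5$ it is equivalent to
$$\int_{B(x,|x|/2)}\langle x-y\rangle^{4-d}|J(y)|\,dy=o(|x|^{2-d}),$$
and for $d=4$ the kernel becomes $\log(|x|/\langle x-y\rangle)$. In particular, an admissible random walk on $\mathbb Z^d$ has Green function asymptotic to $N$ exactly when (J) holds. For finite variance, each condition in §1.2 implies (J), and the example in §5.1 satisfies (J) but none of them.

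For signed kernels, an exact criterion has to take cancellation into account. It involves a single explicit convolution:
$$\mathcal E_J=\Lambda*J-\Lambda+N .$$
A *weight* is a nondecreasing function $w:[0,\infty)\to[1,\infty)$ with $w(2r)\lesssim w(r)$. We write $O(1/w)$ for $O(1/w(|x|))$ as $|x|\to\infty$.

**Theorem 2.** *Let $J$ be admissible and bounded, with $\int|x|^2\log\langle x\rangle\,|J(x)|\,dx<\infty$. Let $w$ be any weight.*

*(a) $G-N=O(1/w)$ if and only if $|J|+|\mathcal E_J|=O(1/w)$.*

*(b) Suppose the conditions in (a) hold and $f\in L^1\cap L^\infty$. Then $u-\hat f(0)N=O(1/w)$ if and only if $|f|+|N*f-\hat f(0)N|=O(1/w)$.*

*Both statements also hold with $o$ in place of $O$ throughout.*

**Corollary 3.** *Let $\rho>0$. Let $J$ be admissible, and let $J,f$ be even with $|J|\lesssim\langle x\rangle^{-d-2-\rho}$ and $|f|\lesssim\langle x\rangle^{-d-\rho}$. Then*
$$u(x)-\hat f(0)N(x)=\begin{cases}O(|x|^{2-d-\rho})&(\rho<2),\\ O(|x|^{-d}\log|x|)&(\rho=2),\\ O(|x|^{-d})&(\rho>2).\end{cases}$$
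*If $\mathbb X=\mathbb R^d$ and $J,f$ are radial, the error is $O(|x|^{2-d-\rho})$ for every $\rho>0$.*

**Proposition 4 (sharpness).** *Let $\mathbb X=\mathbb R^d$.*

*(a) None of the four bounds in Corollary 3 can be improved from $O$ to $o$.*

*(b) For $d\ge5$ there is a bounded admissible $J$ such that $\int|x|^2(\log\langle x\rangle)^\beta|J|<\infty$ for all $0<\beta<1$ and $|J|+|\mathcal E_J|=o(|x|^{2-d})$, but $|x|^{d-2}G(x)$ is unbounded.*

We treat only critical kernels with finite second moment. The uniform subcritical estimates of [LS] are not addressed.

**Sources of the methods.** The split into short and long times is classical [Sp, Ha, Ch]. The truncation in §3 is of Fuk–Nagaev type [FN], and the lower bound by one big jump is in the spirit of [CD]. Comparison with a reference kernel of the same covariance comes from [HHS], and Banach algebras were used for perturbative deconvolution in [BHK]. Lemma 5 combines arguments of Brandenburg [Br] and Hulanicki [Hu]. The main new ingredients are the domination (9) of a signed heat kernel and the algebra of Lemma 7.

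## 2. Preliminaries

Call a function *rapid* if it is locally integrable and $O(|x|^{-n})$ for every $n$. We use two facts about weights.

**(W1)** For some $\beta$, $w(|x|)\lesssim w(|x-y|)\langle y\rangle^\beta$. Hence rapid functions are $O(1/w)$, and convolution with a rapid function preserves the class of bounded functions that are $O(1/w)$.

**(W2)** If $h=o(1/w)$, then $h=O(1/w')$ for some weight $w'$ with $w'/w\to\infty$. Indeed, choose $r_{j+1}\ge2r_j>0$ with $|h|w\le2^{-j}$ beyond radius $r_j$. Put $w'=2^jw$ on $[r_j,r_{j+1})$ and $w'=w$ on $[0,r_1)$.

**Lemma 5.** *Let $\mathcal A\subset L^1$ be a linear space closed under convolution and under the reflection $a^*(x)=a(-x)$. Let $[\cdot]$ be a seminorm such that $\mathcal A$ is complete under $\|a\|_1+[a]$ and, for some $A\ge1$,*
$$[a*b]\le A\big([a]\|b\|_1+\|a\|_1[b]\big). \tag{5}$$
*If $a\in\mathcal A$ and $\hat a\ne1$ everywhere, then there is $b\in\mathcal A$ with $(\delta-a)*(\delta+b)=\delta$.*

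*Proof.* Adjoin a formal unit $e$. For $h=\mu e+g$ put $|h|=|\mu|+\|g\|_1$, $\|h\|=|h|+[g]$ and $\hat h=\mu+\hat g$. By (5),
$$\|hh'\|\le A\|h\|\|h'\|,\qquad \|h^{2n}\|\le2A\,|h^n|\,\|h^n\|.$$
Let $\kappa=(1+\|a\|_1)^2$ and $h=e-\kappa^{-1}(e-a)(e-a^*)$. By continuity and the Riemann–Lebesgue lemma, $\inf|1-\hat a|>0$. So $\hat h$ and the scalar part of $h$ take values in a compact subset of $[0,1)$.

Gelfand's spectral radius formula in the unitisation of $L^1$ gives $|h^n|\to0$. The second inequality above then gives $\|h^{2^j}\|\to0$, and the first shows that $\sum_n\|h^n\|<\infty$. Thus $\kappa^{-1}(e-a^*)\sum_{n\ge0}h^n$ inverts $e-a$. ∎

The case $\mathcal A=L^1$, $[\cdot]=0$, is Wiener's lemma.

**The solution of (1).** We have $1-\hat J=Q+o(|k|^2)$ at $0$. Fix an even smooth $\chi$ with $0\le\chi\le1$ and $\chi=1$ near $0$, supported in a ball of radius at most $1$ on which $\operatorname{Re}(1-\hat J)\ge c|k|^2$. For functions supported in that ball, the inverse transform on $\mathbb Z^d$ is the restriction of the inverse transform on $\mathbb R^d$. We denote both by a check, as in $\check\chi$.

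Let $\chi_1$ be another such cutoff, supported in $\{\chi=1\}$, and put $a_1=J-\check\chi_1$. Then $1-\hat a_1=1-\hat J+\chi_1$ never vanishes. By Wiener's lemma we may define
$$m=(\delta-\check\chi)*(\delta-a_1)^{-1}\in\delta+L^1,\qquad G_0(x)=\int\frac{\chi(k)e^{-ik\cdot x}}{1-\hat J(k)}\frac{dk}{(2\pi)^d}\in L_0^\infty .$$
They satisfy $(\delta-J)*m=\delta-\check\chi$ and $(\delta-J)*G_0=\check\chi$. Therefore (1) is solved by
$$u=G_0*f+m*f. \tag{6}$$

For uniqueness, suppose $v\in L^1+L_0^\infty$ and $v=J*v$. Convolving with $m$ gives $v=\check\chi*v$. The same holds for the cutoff $\chi(\cdot/\varepsilon)$ with $\varepsilon\le1$. Its inverse transform is bounded in $L^1$ and tends to $0$ uniformly as $\varepsilon\to0$. Hence $v=0$.

## 3. Proof of Theorem 1

We use repeatedly that $\|J_{>R}\|_1=o(R^{-2})$. Write $\exp_*h=\sum_{n\ge0}h^{*n}/n!$, and let $\varphi_t$ be the centred Gaussian density with covariance $t\Sigma$. Put
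$$p_t(x)=\int\chi(k)e^{-t(1-\hat J(k))}e^{-ik\cdot x}\frac{dk}{(2\pi)^d},\qquad \Phi_r(x)=(r+|x|)^{-d}.$$
Then $G_0=\int_0^\infty p_t\,dt$ and, off the origin, $N=\int_0^\infty\varphi_t\,dt$. Also $\varphi_t(x)\lesssim|x|^{-d}$ uniformly in $t$. Substituting $k=\xi/\sqrt t$ and using dominated convergence gives
$$\|p_t-\varphi_t\|_\infty+\|p_t*f-\hat f(0)\varphi_t\|_\infty=o(t^{-d/2})\qquad(t\to\infty). \tag{7}$$

### 3.1 Sufficiency

**Step 1: a uniform form of (J).** Let $K_R=\int_1^Rr^3\Phi_r\,dr$. We claim that
$$\|K_R*J_{>R}\|_\infty+\|\langle\cdot\rangle^{2-d}*J_{>R}\|_\infty=o(R^{2-d}). \tag{8}$$

Consider first $\omega(R)=\sup_z\int_1^Rs^{3-d}\big(\int_{B(z,s)}J_{>R}\big)ds$. The range $s\ge R/4$ contributes $O(R^{4-d}\|J_{>R}\|_1)=o(R^{2-d})$. The range $s\le R/4$ contributes only if $|z|\ge3R/4$, and then it contributes at most $W_4J(z)$. So $\omega(R)=o(R^{2-d})$.

Since $\Phi_r\le d\int_r^\infty s^{-d-1}1_{B(0,s)}\,ds$, we have
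$$K_R\lesssim\int_1^\infty(s\wedge R)^4s^{-d-1}1_{B(0,s)}\,ds,\qquad \langle\cdot\rangle^{2-d}\lesssim\int_1^\infty s^{1-d}1_{B(0,s)}\,ds .$$
Splitting these integrals at $s=R$ bounds the left side of (8) by $C\omega(R)+CR^{4-d}\|J_{>R}\|_1$. This proves (8).

**Step 2: domination of the signed heat kernel.** For $t\ge0$ and $r=\sqrt{1+t}$, we claim that
$$|p_t|\lesssim\Phi_r*\exp_*(r^2J_{>r}). \tag{9}$$

Put $F(\xi)=t\big(1-\int_{|y|\le r}e^{i\xi\cdot y/r}J(y)\,dy\big)$. Then $p_t=q_t*\exp_*(tJ1_{|y|>r})$, where
$$q_t(x)=r^{-d}\int\chi(\xi/r)e^{-F(\xi)}e^{-i\xi\cdot x/r}\frac{d\xi}{(2\pi)^d}.$$
The following bounds are uniform in $t$.

- Since $t\|J_{>r}\|_1\le M$, we have $\operatorname{Re}F(\xi)\ge c|\xi|^2-c-M$ on the support of $\chi(\cdot/r)$.
- For $|\beta|\ge2$, $|\partial^\beta F|\le r^{2-|\beta|}\int_{|y|\le r}|y|^{|\beta|}|J|\le M$.
- Since $J$ is centred, $|\nabla F(0)|\le r\int_{|y|>r}|y||J|\le M$. Hence $|\nabla F(\xi)|\lesssim\langle\xi\rangle$.

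So each derivative of $\chi(\xi/r)e^{-F(\xi)}$ is bounded in $L^1$, uniformly in $t$. Integration by parts gives $|q_t(x)|\lesssim r^{-d}\langle x/r\rangle^{-d}=\Phi_r(x)$, and (9) follows.

**Step 3: isolating one big jump.** Let $R=|x|/d$, and let $\nu=\exp_*(|y|^2|J|)$, a measure of mass $e^M$. For $1\le r\le R$, we claim that
$$|p_t(x)|\lesssim|x|^{-d}+r^2(\Phi_r*J_{>R}*\nu)(x). \tag{10}$$

Put $\sigma=r^2|J|1_{r<|y|\le R}$ and $\nu'=\exp_*\sigma$. For $h\ge0$ we have $\exp_*h\le\delta+h*\exp_*h$. Also $r^2J_{>r}\le|y|^2|J|$. Therefore
$$\exp_*(r^2J_{>r})=\nu'*\exp_*(r^2J_{>R})\le\nu'+r^2J_{>R}*\nu .$$
By (9), it remains to show that $(\Phi_r*\nu')(x)\lesssim|x|^{-d}$.

Let $\lambda=(2/R)\log(R/r)$. The function $s\mapsto r^2s^{-2}e^{\lambda s}$ is convex, is at most $e^{2/e}<3$ at $s=r$, and equals $1$ at $s=R$. Hence $\int e^{\lambda|y|}\sigma\le3M$, and so $\int e^{\lambda|y|}d\nu'\le e^{3M}$. By Markov's inequality,
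$$\nu'(|y|\ge|x|/2)\le e^{3M}e^{-\lambda dR/2}=e^{3M}(r/R)^d .$$
Thus $(\Phi_r*\nu')(x)\le e^M(|x|/2)^{-d}+e^{3M}R^{-d}$, which proves (10).

**Step 4: low frequencies.** Fix $0<\varepsilon<d^{-2}$. For large $x$, (10) and $dt=2r\,dr$ give
$$\int_0^{\varepsilon|x|^2}\big(|p_t(x)|+\varphi_t(x)\big)dt\lesssim\varepsilon|x|^{2-d}+\|K_R*J_{>R}\|_\infty .$$
By (7), $\int_{\varepsilon|x|^2}^\infty|p_t(x)-\varphi_t(x)|\,dt=o(|x|^{2-d})$. Using (8) and letting $\varepsilon\to0$, we get $G_0=N+o(|x|^{2-d})$. In particular $|G_0|\lesssim\langle x\rangle^{2-d}$.

By dominated convergence, the part of $\int G_0(x-y)f(y)\,dy$ over $y\notin B(x,|x|/2)$ equals $\hat f(0)N(x)+o(|x|^{2-d})$. The rest is at most
$$C\int_{B(x,|x|/2)}\langle x-y\rangle^{2-d}|f(y)|\,dy\lesssim W_2f(x)+|x|^{2-d}\|f_{>|x|/2}\|_1=o(|x|^{2-d}).$$
So $G_0*f=\hat f(0)N+o(|x|^{2-d})$.

**Step 5: high frequencies.** By (8) and (W2), there is a weight $w$ with $w(R)/R^{d-2}\to\infty$ such that
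$$[h]:=\sup_{R\ge0}\,w(R)\,\|\langle\cdot\rangle^{2-d}*h_{>R}\|_\infty$$
is finite for $h=J$. The space $\mathcal A=\{h\in L^1:[h]<\infty\}$ is closed under reflection, contains the Schwartz functions, and is complete by Fatou's lemma. It satisfies (5) because
$$(g*h)_{>R}\le g_{>R/2}*|h|+|g|*h_{>R/2}.$$
Lemma 5, applied to $a_1$, shows that $m=\delta+m'$ with $m'\in\mathcal A$. By (F), $|f|\lesssim\langle\cdot\rangle^{2-d}$. Splitting $m'$ at radius $|x|/2$ gives
$$|(m*f)(x)|\le(1+\|m'\|_1)\sup_{|y|\ge|x|/2}|f(y)|+\frac{C[m']}{w(|x|/2)}=o(|x|^{2-d}).$$
With (6), this proves part (a). ∎

### 3.2 Necessity

Assume $J,f\ge0$, $\int f>0$ and (2). Let $P_t=e^{-t}\exp_*(tJ)$, a probability measure. Since $|\hat J|\le1$ and $\hat J\ne1$ off the origin, we have $\inf\operatorname{Re}(1-\hat a_1)>0$. By the spectral radius formula,
$$P_t-p_t=(\delta-\check\chi)*e^{-t}\exp_*(ta_1)$$
has total variation $O(e^{-ct})$. Its integral over $t$ is $m$. So (6) and (7) give
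$$u=\int_0^\infty P_t*f\,dt,\qquad\|P_t*f-\hat f(0)\varphi_t\|_\infty=o(t^{-d/2}). \tag{11}$$
Together with (2), this yields, for every $\varepsilon\in(0,\frac14)$,
$$\limsup_{|x|\to\infty}|x|^{d-2}\int_0^{\varepsilon|x|^2}(P_t*f)(x)\,dt\le C\varepsilon, \tag{12}$$
with $C$ independent of $\varepsilon$. We bound the integrand from below in three ways.

First, $P_t*f\ge e^{-t}f$. So (12) gives $f(x)=o(|x|^{2-d})$.

Second, choose $t_0\ge1$ such that $p_t$ and $P_t*f$ are both at least $ct^{-d/2}$ on $B(0,\sqrt t)$ for $t\ge t_0$. This is possible by (7) and (11). For $t_0\le t\le|x|^2/4$,
$$(P_t*f)(x)\ge\big(P_t*(f1_{B(x,\sqrt t)})\big)(x)\ge ct^{-d/2}\int_{B(x,\sqrt t)}f-Ce^{-ct}\|f_{>|x|/2}\|_\infty .$$
The last term integrates over $t$ to $o(|x|^{2-d})$.

Third, let $h=J1_{B(x,|x|/2)}$ and $P_t'=e^{-t}\exp_*(t(J-h))\ge0$. Then $P_t=P_t'*\exp_*(th)\ge t\,h*P_t'$. Since $P_t'=P_t*\exp_*(-th)$, we also have
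$$\|P_t'*f-P_t*f\|_\infty\le(e^{t\|h\|_1}-1)\|P_t*f\|_\infty .$$
Now $|x|^2\|h\|_1\to0$. So for large $x$ and $t_0\le t\le|x|^2/4$, we have $P_t'*f\ge\frac c2t^{-d/2}$ on $B(0,\sqrt t)$. Hence
$$(P_t*f)(x)\ge\frac c2\,t^{1-d/2}\int_{B(x,\sqrt t)}J .$$

Insert the last two lower bounds into (12) and put $t=r^2$. This shows that the range $\sqrt{t_0}\le r\le\sqrt\varepsilon|x|$ contributes at most $(C\varepsilon+o(1))|x|^{2-d}$ to $W_2f(x)+W_4J(x)$.

The ball integrals increase with $r$, so the range $[1,\sqrt{t_0}]$ contributes at most a constant times the range $[\sqrt{t_0},2\sqrt{t_0}]$. For fixed $\varepsilon$, the range $r\ge\sqrt\varepsilon|x|$ contributes $o(|x|^{2-d})$, because $\|f_{>R}\|_1=o(1)$ and $\|J_{>R}\|_1=o(R^{-2})$. Letting $\varepsilon\to0$ proves (J) and (F). ∎

## 4. Proof of Theorem 2

By (W2), the statements with $o$ follow from those with $O$. We prove the latter.

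### 4.1 A reference kernel

Define even functions $S$ and $D$ by
$$\hat S=\frac\chi Q-\chi,\qquad 1-\hat D=\frac1{1+\hat S}=\frac{Q}{\chi+(1-\chi)Q}.$$
The function $\hat D$ is smooth, is supported in $\operatorname{supp}\chi$, and equals $1-Q$ near $0$. So $D$ is a Schwartz function, and on $\mathbb X$ it has the same moments as $J$ up to order $2$.

The function $S$ is smooth on $\mathbb R^d$. The transform of $N-S$ on $\mathbb R^d$ is $(1-\chi)/Q+\chi$, a smooth symbol of order $-2$. So $N-S$ and all its derivatives decay faster than any power at infinity. In particular,
$$S-N\text{ is rapid},\qquad|\partial^\beta S(x)|\lesssim\langle x\rangle^{2-d-|\beta|}. \tag{13}$$

For $h\in L^1$ put $Th=h+S*h\in L^1+L_0^\infty$. The operator $T$ commutes with convolution by $L^1$ functions, and
$$(\delta-D)*Th=T(h-D*h)=h,\qquad TD=S .$$

**Lemma 6.** *The function $a:=T(J-D)$ is bounded and integrable, and $\hat a\ne1$ everywhere.*

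*Proof.* Boundedness is clear. Let $Y(x,y)$ be $S(x-y)$ minus its Taylor polynomial of degree $2$ in $y$ at $y=0$. The moments of $J-D$ vanish up to order $2$, so
$$\big(S*(J-D)\big)(x)=\int Y(x,y)(J-D)(y)\,dy .$$
For $|x|>2|y|$, (13) gives $|Y|\lesssim|y|^3\langle x\rangle^{-d-1}$. For $|x|\le2|y|$, we bound each term of $Y$ separately by (13). Together these give
$$\int|Y(x,y)|\,dx\lesssim\langle y\rangle^2(1+\log\langle y\rangle).$$
The logarithmic moment now shows that $a\in L^1$.

Next, $(\delta-D)*(\delta-a)=\delta-J$. So $1-\hat a=(1-\hat J)/(1-\hat D)\ne0$ for $k\ne0$. Letting $k\to0$ gives $\hat a(0)=0$. ∎

By Wiener's lemma there is $b\in L^1$ with $(\delta-a)*(\delta+b)=\delta$. It is bounded, since $b=a+a*b$. We have $(\delta-J)*Th=h-a*h$ and $J+b*J=D+b$. So uniqueness for (1) gives
$$u=T(f+b*f),\qquad G=S+Tb. \tag{14}$$

### 4.2 The algebra

Put $[h]=\|w(|\cdot|)\,Th\|_\infty$ and $\mathcal A_w=\{h\in L^1:[h]<\infty\}$. Since $h=(\delta-D)*Th$, every element of $\mathcal A_w$ is $O(1/w)$, by (W1).

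**Lemma 7.** *For every weight $w$, the space $\mathcal A_w$ satisfies the hypotheses of Lemma 5.*

*Proof.* The space is closed under reflection because $S$ is even. It is complete because $T:L^1\to L^1+L^\infty$ is continuous. It remains to prove (5).

Fix a smooth $\theta_0:\mathbb R^d\to[0,1]$, equal to $1$ on $B(0,1)$ and to $0$ off $B(0,2)$. For $R\ge1$ let $\theta=\theta_0(\cdot/R)$. The key estimate is
$$\|T((1-\theta)h)\|_\infty\lesssim[h]/w(R). \tag{15}$$

To prove it, let $v=Th$, so that $h=v-D*v$. Then $\theta h=(\delta-D)*(\theta v)+e$, where
$$e(x)=\int D(x-y)\big(\theta(y)-\theta(x)\big)v(y)\,dy .$$
Consequently $T((1-\theta)h)=(1-\theta)v-Te$. The first term is at most $[h]/w(R)$. Write $e=e_1+e_2$, where $e_1$ is the contribution of $y\in\Omega:=\{R/2\le|y|\le4R\}$.

If $y\notin\Omega$ and $\theta(x)\ne\theta(y)$, then $|x-y|\ge(R+|y|)/3$. Since $D$ is a Schwartz function, $\|e_2\|_1+\|e_2\|_\infty\lesssim_nR^{-n}\|v\|_\infty$ for every $n$. As $S$ is bounded and $w$ grows polynomially, $\|Te_2\|_\infty\lesssim[h]/w(R)$.

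On $\Omega$ we have $|v|\lesssim[h]/w(R)$, so $\|e_1\|_\infty\lesssim[h]/w(R)$. Moreover $(S*e_1)(x)=\int_\Omega\Theta(x,y)v(y)\,dy$, where
$$\Theta(x,y)=\int S(x-y-z)D(z)\big(\theta(y)-\theta(y+z)\big)dz .$$
We use three bounds:

- $|S(x-y-z)-S(x-y)|\lesssim\langle z\rangle^d\langle x-y\rangle^{1-d}$, by (13);
- $|\theta(y)-\theta(y+z)|\lesssim|z|/R$;
- $\big|\int D(z)(\theta(y)-\theta(y+z))\,dz\big|\lesssim R^{-2}$, by Taylor's theorem and evenness of $D$.

They give
$$|\Theta(x,y)|\lesssim R^{-2}\langle x-y\rangle^{2-d}+R^{-1}\langle x-y\rangle^{1-d}.$$
Hence $\int_\Omega|\Theta(x,y)|\,dy\lesssim1$ uniformly in $x$ and $R$. This proves (15).

Now let $g,h\in\mathcal A_w$. If $|x|\le4$, then $w(|x|)|T(g*h)(x)|\le w(4)[g]\|h\|_1$. If $4R\le|x|\le8R$ with $R\ge1$, write
$$T(g*h)=(Tg)*(\theta h)+g*T((1-\theta)h).$$
Since $\theta h$ is supported in $|y|\le2R$, the first term at $x$ is at most $[g]\|h\|_1/w(2R)$. By (15), the second is at most $C\|g\|_1[h]/w(R)$. As $w(|x|)\lesssim w(R)$, we obtain (5). ∎

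Apply Lemma 5 to $a$, and then to $-b$. This gives
$$a\in\mathcal A_w\iff b\in\mathcal A_w\iff G-N=O(1/w), \tag{16}$$
where the last equivalence uses (13), (14) and the boundedness of $Tb$.

### 4.3 Identification of $Ta$

Let $\Lambda_\chi=\check\chi*\Lambda$, with this convolution taken on $\mathbb R^d$. Since $Q^2\hat\Lambda=1$, the transform of $\Lambda-\Lambda_\chi$ is the smooth symbol $(1-\chi)/Q^2$. So $\Lambda-\Lambda_\chi$ is rapid.

The transform of $\partial_i\partial_j\Lambda$ is $-k_ik_j/Q^2$. Indeed, the difference of these two distributions is supported at $0$ and homogeneous of degree $-2>-d$, so it vanishes. Taylor's formula with integral remainder then gives
$$\Lambda_\chi(x-y)-\Lambda_\chi(x)+y\cdot\nabla\Lambda_\chi(x)=\int\frac{\chi}{Q^2}\big(e^{ik\cdot y}-1-ik\cdot y\big)e^{-ik\cdot x}\frac{dk}{(2\pi)^d}.$$
Integrating against $J(y)$ shows that $\Lambda_\chi*J-\Lambda_\chi$ is the inverse transform of the integrable function $\chi(\hat J-1)/Q^2$.

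We can write $(1+\hat S)^2=1+\chi/Q^2+\hat\psi$, where $\hat\psi$ is smooth and supported in $\operatorname{supp}\chi$. Then
$$\widehat{Ta}=(1+\hat S)+(1+\hat S)^2(\hat J-1)=\hat J+\hat S+\Big(\hat\psi+\frac\chi{Q^2}\Big)(\hat J-1).$$
With the rapid function $\zeta=\psi+\Lambda_\chi-\Lambda$, this reads
$$Ta=\mathcal E_J+J+\zeta*J-\zeta+(S-N). \tag{17}$$

### 4.4 Conclusion

If $|J|+|\mathcal E_J|=O(1/w)$, then $a\in\mathcal A_w$ by (17) and (W1). Conversely, suppose $a\in\mathcal A_w$. Then $J=D+a-D*a=O(1/w)$, and (17) gives $\mathcal E_J=O(1/w)$. With (16), this proves (a).

For (b), we have $a,b\in\mathcal A_w$. Put $h=f-\hat f(0)D$ and $h'=h+b*h$, so that $h=h'-a*h'$. By (14),
$$u=\hat f(0)(S+D*Tb)+Th'.$$
Thus $u-\hat f(0)N=O(1/w)$ if and only if $h'\in\mathcal A_w$. By Lemma 7, this is equivalent to $h\in\mathcal A_w$. Finally, $h\in\mathcal A_w$ implies $f=O(1/w)$, and
$$Th=\big(N*f-\hat f(0)N\big)+f+(S-N)*f-\hat f(0)(S-N).$$
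So (b) follows from (13) and (W1). ∎

## 5. Consequences

### 5.1 Comparison with the earlier theorems

**Lemma 8.** *Let $\alpha\in\{2,4\}$ and $\int\langle y\rangle^{\alpha-2}|h|<\infty$. Then $W_\alpha h=o(|x|^{2-d})$ if one of the following holds for some $p\in[1,\infty]$:*

*(i) $p>d/\alpha$ and $\|h_{>R}\|_p=O(R^{2-d-\alpha+d/p})$;*

*(ii) $p=d/\alpha$ and $\|h_{>R}\|_p=o(R^{2-d}/\log R)$;*

*(iii) $p<d/\alpha$ and $\|h_{>R}\|_p=o(R^{2-d})$.*

*Proof.* The range $r\ge\varepsilon|x|$ contributes at most $C_\varepsilon|x|^{\alpha-d}\|h_{>|x|/2}\|_1=o(|x|^{2-d})$. By Hölder's inequality, the rest is at most
$$C\|h_{>|x|/2}\|_p\int_1^{\varepsilon|x|}r^{\alpha-1-d/p}dr .$$
This is $O(\varepsilon^{\alpha-d/p}|x|^{2-d})$ in case (i), and $o(|x|^{2-d})$ in the other two cases. ∎

Hara's hypotheses are case (i) with $p=\infty$. The conditions of Spitzer, Lawler and Uchiyama fall under (i), (ii) and (iii) respectively, with $p=1$. Condition (4) implies (J) because the range $r\ge\varepsilon|x|$ is negligible.

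To recover Liu's theorem, assume (3) and put $f=J*g$.

- Condition (J) follows from (i) with $p=1$ if $d=3$, from (ii) with $p=1$ if $d=4$, and from (iii) if $d>4$.
- We have $f_{>2R}\le J_{>R}*|g|+|J|*g_{>R}$. By the Cauchy–Schwarz inequality, $f$ is bounded and $o(|x|^{2-d})$.
- By Young's inequality, $\|f_{>R}\|_p=o(R^{2-d})$, where we take $p=1$ if $d\le4$. So (iii) gives the rest of (F).

**Example.** Let $\mathbb X=\mathbb R^d$ with $d\ge5$, and put $z_{nj}=(1+j/n)4^ne_1$. Let $J$ be the probability density proportional to
$$e^{-|x|^2}+\sum_{n\ge1}\sum_{j=1}^n\frac{4^{n(2-d)}2^{-4j}}n\big(1_{B(z_{nj},2^j)}+1_{B(-z_{nj},2^j)}\big).$$
Level $n$ contributes $O(2^{-n(d-4)})$ to the second moment, so $J$ is admissible.

Only levels with $4^n\asymp|x|$ contribute to $W_4J(x)$. The ball centred at $\pm z_{nj}$ contributes at most
$$Cn^{-1}4^{n(2-d)}(1+2^{-j}|x\mp z_{nj}|)^{4-d}.$$
The centres at level $n$ are at least $4^n/n$ apart, so the sum over $j$ is $O(n^{-1}4^{n(2-d)})$. Also $J=o(|x|^{2-d})$ and $W_2J\le W_4J$. Theorem 1 therefore gives $G\sim N$.

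On the other hand, with $R=4^n$, each of the $n$ ranges $r\in[2^j,2^{j+1}]$ contributes at least $cR^{2-d}/n$ to the integral in (4). So Chi's condition fails. Hara's pointwise bound fails on the balls with $j=1$. The balls with $j=n$ show that $|x|^{d-2}J\notin L^p$ for every $p<d/4$, so the conditions of Liu and Uchiyama fail too.

### 5.2 Proof of Corollary 3

Let $(U,h,j)$ be either $(\Lambda,J,2)$ or $(N,f,0)$. Let $Y(x,y)$ be $U(x-y)$ minus its Taylor polynomial of degree $j$ in $y$ at $y=0$. Since $L\Lambda=N$, the integral $\int Y(x,y)h(y)\,dy$ equals $\mathcal E_J(x)$ in the first case. In the second case it equals $(N*f)(x)-\hat f(0)N(x)$. In both cases $|h|\lesssim\langle y\rangle^{-d-j-\rho}$.

*The region $|y|>|x|/2$.* Off the diagonal, $Y$ is jointly homogeneous of degree $j+2-d$; for $d=4$ the logarithms of the scale cancel. For $|x|=1$, it has one integrable singularity at $y=x$ and is $O(|y|^j)$ as $|y|\to\infty$. By scaling, this region contributes $O(|x|^{2-d-\rho})$. On the lattice, the same bound follows by comparing sums with integrals.

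*The region $|y|\le|x|/2$.* The Taylor term of degree $j+1$ is odd in $y$ and integrates to zero. The remainder after it is $O(|y|^{j+2}|x|^{-d})$. So this region contributes at most
$$C|x|^{-d}\int_{|y|\le|x|/2}\langle y\rangle^{2-d-\rho}dy,$$
which gives the three stated rates.

In the radial case, $\Sigma$ is a multiple of the identity. So $N$ is harmonic and $\Lambda$ is biharmonic off the origin. Their means over the sphere of radius $s<|x|$ about $x$ are $N(x)$ and $\Lambda(x)+\frac{s^2}{2d}\Delta\Lambda(x)$. Hence $Y(x,\cdot)$ has mean zero on each sphere $|y|=s<|x|$, and the region $|y|\le|x|/2$ contributes nothing.

Theorem 2 now gives all the claims. ∎

### 5.3 Models

**Self-repellent Brownian motion.** Let $d\ge5$ and let the interaction be sufficiently weak. By [BKM] and [Li, §4], the critical two-point function satisfies $0\le G\lesssim\langle x\rangle^{2-d}$ and $G=J+J*G$, for an admissible $J$ with $|J|\lesssim\langle x\rangle^{-3(d-2)}$.

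The model is invariant under orthogonal maps, so $G$ is radial. If $J'$ is the image of $J$ under such a map, then $(J-J')*(\delta+G)=0$. Convolving with $\delta-J$ gives $J=J'$, so $J$ is radial. Corollary 3 with $\rho=2d-8$ yields
$$G(x)=\frac{c_d}{|x|^{d-2}}+O\Big(\frac1{|x|^{3d-10}}\Big),$$
with $c_d$ as in [Li], where the error was $o(|x|^{2-d})$.

**Lattice models.** The critical two-point function solves (1) with $|J|+|f|\lesssim\langle x\rangle^{-d-2-\rho}$ for two nearest-neighbour models [Ha, FH]:

- self-avoiding walk in $d\ge5$, with $\rho=2(d-4)$;
- percolation in $d\ge11$, with $\rho=d-6$.

Corollary 3 improves the error $O(|x|^{-d+\varepsilon})$ of [LS] to $O(|x|^{-d})$, with an extra factor $\log|x|$ for self-avoiding walk in $d=5$.

## 6. Proof of Proposition 4

Take $\Sigma=I$, so that $L=-\frac12\Delta$, and let $\varphi=\varphi_1$. Consider smooth functions $v$ with
$$\partial^\beta v=o(|x|^{2-d-|\beta|})\quad(|\beta|\le4),\qquad\int|x|^2|L^2v|<\infty,$$
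and put $J_v=\varphi+L^2v$. Integration by parts shows that the moments of $L^2v$ vanish up to order $2$, and that $\Lambda*L^2v=v$.

In particular $|\widehat{L^2v}|\lesssim|k|^2\wedge1$. After multiplying $v$ by a small constant, we therefore have $\operatorname{Re}(1-\hat J_v)\ge c(|k|^2\wedge1)$, and $J_v$ is admissible with covariance $I$. Moreover
$$\mathcal E_{J_v}=\mathcal E_\varphi+v, \tag{18}$$
and $\mathcal E_\varphi$ is rapid by the radial computation in §5.2.

**(a)** Let $H$ be a nonzero harmonic homogeneous polynomial of degree $4$. Then $H(x)|x|^{-d-4}$ is biharmonic off the origin, because it is $|x|^2$ times the Kelvin transform of $H$. Choose $v$ smooth, even, and equal for $|x|\ge2$ to a small multiple of
$$|x|^{2-d-\rho},\qquad H(x)|x|^{-d-4}\log|x|,\qquad\text{or}\qquad H(x)|x|^{-d-4}.$$
In the first case take $v$ radial. Then $L^2v$ is respectively $O(|x|^{-d-2-\rho})$, $O(|x|^{-d-4})$, or compactly supported. So Corollary 3 applies with $f=J_v$, in the corresponding range of $\rho$. By (18) and the $o$-version of Theorem 2(a), the stated error bound cannot be improved to $o$.

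**(b)** Let $v_0$ be smooth and equal for $|x|\ge2$ to a small multiple of $x_1x_2|x|^{-d}/\log|x|$. The function
$$\Delta(x_1x_2|x|^{-d})=-2d\,x_1x_2|x|^{-d-2}$$
is harmonic off the origin. It follows that
$$L^2v_0=O(|x|^{-d-2}(\log|x|)^{-2}),\qquad Lv_0\notin L^1 .$$

We construct $v_n=v_{n-1}+|z_n|^{2-d}\phi_n(\cdot-z_n)$ inductively, with $\phi_n\in C_c^\infty$. Write $J_n=J_{v_n}$ and $F_n=1-\hat J_n$. Let $G^{(n)}$ be the function $G$ for the kernel $J_n$; it is continuous and has transform $1/F_n-1$.

We claim that the real linear functional
$$\ell(\phi)=\int\frac{Q^2\hat\phi}{F_{n-1}^2}\frac{dk}{(2\pi)^d}$$
is unbounded on $C_c^\infty$ for the norm $\|\phi\|_\infty+\|L^2\phi\|_\infty$.

Suppose it is bounded. The bound extends to Schwartz functions, so $|\ell(\check\chi*g)|\lesssim\|g\|_\infty$ for Schwartz $g$. Hence $\chi Q^2/F_{n-1}^2$ is the transform of a finite measure. Since $F_{n-1}/Q\to1$ at the origin, the local Wiener–Lévy theorem shows that $F_{n-1}/Q$ agrees near $0$ with the transform of an $L^1$ function. The same is then true of
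$$\widehat{Lv_{n-1}}=\frac{1-\hat\varphi}{Q}-\frac{F_{n-1}}Q .$$
For any cutoff $\chi'$ as in §2, the function $(1-\chi')\widehat{Lv_{n-1}}$ is the transform of $(N-\check\chi'*N)*L^2v_{n-1}\in L^1$. Thus $Lv_{n-1}\in L^1$. This is false, since $v_{n-1}-v_0\in C_c^\infty$, and the claim follows.

Choose $\phi_n$ with $\|\phi_n\|_\infty+\|L^2\phi_n\|_\infty\le1/n$ and $|\ell(\phi_n)|\ge n+2$. Put $\varepsilon=|z_n|^{2-d}$, so that $F_n=F_{n-1}-\varepsilon Q^2\hat\phi_ne^{ik\cdot z_n}$. As $|z_n|\to\infty$,
$$\frac1{F_n}-\frac1{F_{n-1}}=\varepsilon\,\frac{Q^2\hat\phi_ne^{ik\cdot z_n}}{F_{n-1}^2}+O(\varepsilon^2)\qquad\text{in }L^1 .$$
Hence $\|G^{(n)}-G^{(n-1)}\|_\infty=O(\varepsilon)$ and $(G^{(n)}-G^{(n-1)})(z_n)=\varepsilon\,\ell(\phi_n)+O(\varepsilon^2)$.

Set $|z_0|=1$. Taking $|z_n|\ge4|z_{n-1}|$ large, and then choosing the sign of $\phi_n$, we can arrange all of the following:

- $\operatorname{supp}\phi_n\subset B(0,|z_n|/2)$;
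- $|F_n-F_{n-1}|\le2^{-n-1}c(|k|^2\wedge1)$, where $c$ is the constant for $v_0$;
- $\int\langle x\rangle^{5/2}|J_n-J_{n-1}|\le2^{-n}$, which is possible because $d\ge5$;
- $\|G^{(n)}-G^{(n-1)}\|_\infty\le2^{-n}|z_{n-1}|^{2-d}$;
- $|G^{(n)}(z_n)|\ge(n+1)|z_n|^{2-d}$.

The limit $J=\lim J_n$ is bounded and admissible, and it has the stated moments. The added bumps have disjoint supports, so (18) and the bound on $\phi_n$ give $|J|+|\mathcal E_J|=o(|x|^{2-d})$.

Finally, $G^{(n)}$ converges uniformly to a continuous function that vanishes at infinity and solves (1) with $f=J$. This limit is $G$, and it satisfies $|G(z_n)|\ge n|z_n|^{2-d}$ for every $n$. ∎

## References

[BHK] E. Bolthausen, R. van der Hofstad, G. Kozma, *Lace expansion for dummies*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018).

[BKM] E. Bolthausen, W. König, C. Mukherjee, *Self-repellent Brownian bridges in an interacting Bose gas*, preprint (2024).

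[Br] L. H. Brandenburg, *On identifying the maximal ideals in Banach algebras*, J. Math. Anal. Appl. 50 (1975).

[CD] F. Caravenna, R. Doney, *Local large deviations and the strong renewal theorem*, Electron. J. Probab. 24 (2019).

[Ch] Z. Chi, *On multivariate strong renewal theorem*, arXiv:1412.2026.

[DL] M. Dickson, Y. Liu, *Decay of connection probability in high-dimensional continuum percolation*, arXiv:2507.19288.

[FH] R. Fitzner, R. van der Hofstad, *Mean-field behavior for nearest-neighbor percolation in $d>10$*, Electron. J. Probab. 22 (2017).

[FN] D. Kh. Fuk, S. V. Nagaev, *Probability inequalities for sums of independent random variables*, Theory Probab. Appl. 16 (1971).

[Ha] T. Hara, *Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals*, Ann. Probab. 36 (2008), 530–593.

[HHS] T. Hara, R. van der Hofstad, G. Slade, *Critical two-point functions and the lace expansion for spread-out high-dimensional percolation and related models*, Ann. Probab. 31 (2003), 349–408.

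[Hu] A. Hulanicki, *On the spectrum of convolution operators on groups with polynomial growth*, Invent. Math. 17 (1972).

[La] G. Lawler, *A note on the Green's function for random walks in four dimensions*, Duke Math. Preprint 94-03 (1994).

[Li] Y. Liu, *Gaussian deconvolution on $\mathbb R^d$ with application to self-repellent Brownian motion*, arXiv:2411.16058 (version of November 2024).

[LS] Y. Liu, G. Slade, *Gaussian deconvolution and the lace expansion*, arXiv:2310.07635.

[Sp] F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer (1976), P26.1.

[U] K. Uchiyama, *Green's functions for random walks on $\mathbb Z^N$*, Proc. London Math. Soc. 77 (1998).
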